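\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Short paths of foliations]{Local path connectedness of the space of
foliations near expanding ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

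\begin{abstract}
Let $\F$ be a smooth cooriented foliation of a closed oriented $3$-manifold
whose leaves are dense and whose holonomy expands at every point. We prove
that the space of smooth foliations is locally path connected at $\F$ if the
holonomy is non-discrete, or if some leaf has genus at least two. In the first
case this space is, near $\F$, a neighborhood retract in the space of plane
fields, and every infinitesimal deformation of $\F$ is integrable. We deduce
corresponding statements for actions of surface groups on the circle.
\end{abstract}

\subjclass[2020]{57R30, 58C15, 37C85}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented $3$-manifold and let $\Fol(M)$ be
the space of smooth, cooriented, integrable plane fields with the
$C^\infty$-topology. This article deals with the local path connectedness of
$\Fol(M)$: can every foliation close to a given foliation $\F$ be joined to
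$\F$ by a path of foliations which stays close to $\F$? The problem goes back
to Rosenberg's question on commuting circle diffeomorphisms, see \cite{Nav}.
Eynard-Bontemps \cite{Ey} determined the connected components of $\Fol(M)$.
Larcanch\'e \cite{La} joined nearby taut foliations by paths, but these paths
create Reeb components and are not short. By Bowden \cite{Bo} and Vogel
\cite{Vo}, homotopic taut foliations cannot always be joined through taut ones.
Neighborhoods of algebraic Anosov foliations are described by the rigidity
theorems of Ghys--Sergiescu \cite{GS} and Ghys \cite{Gh}. General deformation
theory, see \cite{Hei,As}, places the obstructions in a leafwise cohomology
group, which may be infinite dimensional and non-Hausdorff.

We give an affirmative answer for a minimal foliation with everywhere expanding
holonomy, provided that the holonomy is non-discrete or that one leaf has genus
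at least two (Theorem~\ref{main}). For instance, it suffices that the leaves
are dense and that one of them has non-cyclic linear holonomy. Expansion
reduces the integrability equation to finitely many equations (section~3).
These vanish in the non-discrete case, and handles in the leaves allow us to
solve them in the other case (section~4). We do not settle the question for all
foliations. Our theorem leaves out those which are not minimal or not
expanding, and the discrete ones all of whose leaves have genus at most one.

\section{Tame Maps}

We use the Nash--Moser theory in the form given by Hamilton \cite{Ham}. Fix a
Riemannian metric on $M$. For sections of a vector bundle put
$\|h\|_0=\sup|h|$ and $\|h\|_n=\sup|\nabla^nh|+\sup|h|$ for $n\geq1$. These
norms are equivalent to the $C^n$-norms. Spaces of smooth sections, finite
dimensional spaces and their products are tame Fr\'echet spaces. A continuous
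map $A$ between them is tame if every point has a neighborhood on which
\[
\|A(f)\|_n\leq C_n(1+\|f\|_{n+d})
\]
for some $d$ and all $n$. It is smooth tame if it is smooth and all its
derivatives are tame. Products, compositions, differential operators, flows of
vector fields and integrals over a compact parameter are smooth tame. The
interpolation inequalities and Young's inequality give, for $0\leq k<n$ and
$\delta>0$,
\begin{equation}\label{interpolation}
\|h\|_k\|\theta\|_{n-k}\leq\delta\|h\|_n\|\theta\|_0
+C_{n,\delta}\|h\|_0\|\theta\|_n.
\end{equation}
We need the following two results, \cite[II.3.1.1]{Ham} and
\cite[III.1.1.3]{Ham}.

\begin{theorem}\label{inverses}
If a smooth tame family of linear maps consists of bijections and the family
of inverses is continuous and tame, then this family is smooth tame.
\end{theorem}

\begin{theorem}\label{NM}
Let $A$ be a smooth tame map from an open subset of a tame space to a tame
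space. If its derivatives admit a smooth tame family of right inverses, then
$A$ has a smooth tame right inverse near every point of its image.
\end{theorem}

\section{The Reduction Theorem}

Let $\F=\ker\omega_0$ be in $\Fol(M)$, and choose a vector field $X$ with
$\omega_0(X)=1$. The plane fields near $\F$ are the kernels of the forms
$\omega_0+\eta$, where $\eta$ is a small element of
\[
\E=\{\eta\in\Omega^1(M):\eta(X)=0\}.
\]
Put $q(\eta)=\eta\wedge d\eta$ and $P(\eta)=q(\omega_0+\eta)\in\Omega^3(M)$.
Integrability means $P(\eta)=0$. With $\omega=\omega_0+\eta$ we have
\begin{equation}\label{taylor}
P(\eta+\zeta)=P(\eta)+DP(\eta)\zeta+q(\zeta),\qquad
DP(\eta)\zeta=\zeta\wedge d\omega+\omega\wedge d\zeta.
\end{equation}

\begin{definition}
The elements of $\ker DP(0)\subseteq\E$ are the \emph{infinitesimal
deformations} of $\F$. We call $\F$ \emph{unobstructed} if
$DP(0):\E\to\Omega^3(M)$ is onto.
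\end{definition}

The formula for $DP(0)$ makes sense for all $1$-forms and annihilates the
multiples of $\omega_0$. Together with $q(a\omega)=a^2q(\omega)$ this shows
that being unobstructed does not depend on $X$ and $\omega_0$.

\begin{definition}
The foliation $\F$ is \emph{expanding} if every point of $M$ is the origin of
a leafwise path whose linear holonomy, acting on $TM/T\F$, has norm greater
than $1$. It is \emph{minimal} if all leaves are dense.
\end{definition}

\begin{remark}
By compactness these norms can be chosen uniformly greater than $1$, and by
concatenating paths they can be made arbitrarily large. Hence the notion does
not depend on the metric. Expanding foliations form an open subset of
$\Fol(M)$.
\end{remark}

The next theorem solves the linearized equation, up to finitely many
conditions, for all nearby plane fields, integrable or not. We move a $3$-form
along curves tangent to the plane field until it has been stretched, and this
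decreases its high derivatives. The estimate is of the kind known for transfer
operators of expanding maps, cf.\ Ruelle \cite{Ru}. The local constructions are
combined into a tame family by a partition of unity, as in
Haller--Teichmann \cite{HT}.

\begin{theorem}\label{reduction}
Let $\F$ be expanding. There are a finite dimensional subspace
$H\subseteq\Omega^3(M)$, a continuous projection $\pi:\Omega^3(M)\to H$ with
kernel $DP(0)\E$, and a smooth tame family of linear maps
$V(\eta):\Omega^3(M)\to\E$, defined for $\eta$ near $0$, such that
\[
DP(\eta)V(\eta)h\equiv h\pmod H.
\]
\end{theorem}

\begin{proof}
\emph{Transport.} Let $\omega=\omega_0+\eta$, let $Y$ be a vector field with
$\omega(Y)=0$, and let $h$ be a $3$-form. Then $\sigma=i_Xi_Yh$ belongs to
$\E$. Since $i_Yh$ vanishes on $\ker\omega$, we have
$i_Yh=\omega\wedge\sigma$. Differentiating this identity we get
\[
DP(\eta)\sigma=2\,d\omega\wedge\sigma-L_Yh=-(L_Y-a)h,
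\]
where the function $a$ is defined by $ah=2\,d\omega\wedge i_Xi_Yh$ and does not
depend on $h$. Let $\Phi_t$ be the flow of $Y$ and
\[
U_th=\exp\Big(-\int_0^ta\circ\Phi_s\,ds\Big)\Phi_t^*h.
\]
Then $\partial_tU_th=(L_Y-a)U_th$, and therefore
\[
h-U_1h=DP(\eta)\int_0^1i_Xi_YU_th\,dt.
\]
If $1-U=DP(\eta)S$ and $1-U'=DP(\eta)S'$, then $1-U'U=DP(\eta)(S+S'U)$. From
now on we identify $3$-forms with functions by means of the volume form. To
every product $\Psi$ of time one maps of vector fields tangent to $\ker\omega$
we have thus assigned a function $b$ and an operator $S_\Psi$ with
\begin{equation}\label{transport}
h-b\cdot(h\circ\Psi)=DP(\eta)S_\Psi h.
\end{equation}

\emph{Choice of the flows.} Let $\eta=0$ and $x\in M$. We claim that some such
product satisfies $|D\Psi|<1/2$ at the point $\Psi^{-1}(x)$. Following a
suitable leafwise path we find a product $\Theta$ whose normal derivative at
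$x$ has norm greater than $2$. Put $y=\Theta(x)$ and $A=D\Theta(x)^{-1}$. Let
$p$ be the projection of $T_yM$ onto $T_y\F$ along $A^{-1}(T_x\F^\perp)$. Then
$|A(1-p)|<1/2$. In a foliation chart we find a vector field $Y$ tangent to
$\F$ which vanishes at $y$ and has derivative $-p$ there. If $\Phi_t$ is its
flow, the derivative of $\Theta^{-1}\circ\Phi_t$ at $y$ is
$A(1-p)+e^{-t}Ap$. Taking $t$ large proves the claim.

Hence there are a finite partition of unity $\chi_j$ and products $\Psi_j$
with $|D\Psi_j|<1/2$ on $\Psi_j^{-1}(\supp\chi_j)$. For small $\eta$ replace
each vector field $Y$ occurring in $\Psi_j$ by $Y-\eta(Y)X$, which is tangent
to $\ker\omega$. Applying \eqref{transport} to $\chi_jh$ and summing over $j$
we obtain smooth tame families $S(\eta)$ and $K(\eta)$ with
\[
DP(\eta)S(\eta)=1-K(\eta),\qquad K(\eta)h=\sum_jc_j\cdot(h\circ\Psi_j).
\]
For $\eta$ in a neighborhood of $0$ we have $|D\Psi_j|\leq1/2$ on $\supp c_j$,
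and $\sum_j\|c_j\|_0\leq C_0$.

\emph{The estimate.} The only term of $\nabla^n(c_j\cdot h\circ\Psi_j)$ which
contains $n$ derivatives of $h$ is $c_j\nabla^nh(D\Psi_j,\dotsc,D\Psi_j)$. It
is bounded by $2^{-n}\|c_j\|_0\|h\|_n$. Each other term contains $k<n$
derivatives of $h$ and a total of $n-k$ derivatives of
$\theta=(c_j,D\Psi_j)$. Since $\|\theta\|_0$ is bounded, interpolation bounds
such a term by $C_n\|h\|_k(1+\|\theta\|_{n-k})$. Fix $r\geq1$ with
$2^{-r}C_0\leq1/8$. By \eqref{interpolation} and the tame estimates for
$\theta$,
\[
\|K(\eta)h\|_n\leq\tfrac14\|h\|_n+C_n(1+\|\eta\|_{n+d})\|h\|_0
\quad\text{for all $n\geq r$.}
\]
Since $\|K(\eta)h\|_0\leq C_0\|h\|_0$, iteration gives
\begin{equation}\label{LY}
\|K(\eta)^mh\|_n\leq4^{-m}\|h\|_n+C_{n,m}(1+\|\eta\|_{n+d})\|h\|_0.
\end{equation}
Moreover $1-K^m=DP\circ S_m$ with $S_m=S(1+K+\dots+K^{m-1})$.

\emph{Inversion.} Fej\'er means in charts provide a constant $B$ and, for every
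$\varepsilon>0$, a continuous operator $\Pi:C^0\to C^\infty$ of finite rank with
\[
\|h-\Pi h\|_r\leq B\|h\|_r,\qquad\|h-\Pi h\|_0\leq\varepsilon\|h\|_r.
\]
Choose first $m\geq1$ and then $\varepsilon$ such that, by \eqref{LY}, the
operator $K(\eta)^m(1-\Pi)$ has norm at most $1/4$ with respect to
$\|\cdot\|_r$ for small $\eta$. Let $H_1$ be the range of $K(0)^m\Pi$, and let
$H$ be a complement of $H_1\cap DP(0)\E$ in $H_1$. Then
\[
K(0)^m\Pi=DP(0)R+R',
\]
where $R$ and $R'$ factor through $\Pi$ and take values in $\E$ and $H$,
respectively. It follows that
\begin{gather*}
DP(\eta)(S_m(\eta)+R)+R'=1-J(\eta),\\
J(\eta)=K(\eta)^m(1-\Pi)+\big(K(\eta)^m-K(0)^m\big)\Pi
-\big(DP(\eta)-DP(0)\big)R.
\end{gather*}
The operators $\Pi$ and $R$ are bounded from $C^0$ to every $C^n$. So, on a
smaller neighborhood of $0$ and for all $n\geq r$,
\[
\|Jh\|_r\leq\tfrac12\|h\|_r,\qquad
\|Jh\|_n\leq\tfrac14\|h\|_n+C_n(1+\|\eta\|_{n+d})\|h\|_0.
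\]
Induction on $i$ yields
\[
\|J^ih\|_n\leq2^{-i}\big(\|h\|_n+4C_n(1+\|\eta\|_{n+d})\|h\|_r\big).
\]
Thus $(1-J)^{-1}=\sum_iJ^i$ is continuous and tame, and by
Theorem~\ref{inverses} it is smooth tame. Put $V=(S_m+R)(1-J)^{-1}$ and
$\pi=R'(1-J(0))^{-1}$. Then $V$ has the required property. Finally
$DP(0)V(0)+\pi=1$ and $H\cap DP(0)\E=0$, so $\pi$ is the projection onto $H$
along $DP(0)\E$.
\end{proof}

We apply Theorem~\ref{NM} to the map
\begin{gather*}
\E\times\R\times\E\times H\to\E\times\R\times\Omega^3(M),\\
(\eta,s,\zeta,k)\mapsto\big(\eta,s,DP(\eta)\zeta+sq(\zeta)+k\big).
\end{gather*}
The derivative of the last component with respect to $(\zeta,k)$ sends
$(\dot\zeta,\dot k)$ to $DP(\eta+s\zeta)\dot\zeta+\dot k$. Near the origin it
has a smooth tame right inverse by Theorem~\ref{reduction}. The full derivative
is triangular, so it has one too. We obtain a smooth tame map
$Z=Z(\eta,s,h)\in\E$, defined near $(0,0,0)$, with
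\begin{equation}\label{Z}
DP(\eta)Z+sq(Z)\equiv h\pmod H.
\end{equation}

\begin{theorem}\label{retraction}
Let $\F$ be expanding and unobstructed. There is a continuous map from a
neighborhood of $\F$ in the space of plane fields to $\Fol(M)$ which fixes
every foliation in this neighborhood. In particular $\Fol(M)$ is locally
contractible near $\F$. All foliations near $\F$ are unobstructed, and every
infinitesimal deformation of $\F$ is tangent to a smooth path of foliations.
\end{theorem}

\begin{proof}
Here $H=0$, so \eqref{taylor} and \eqref{Z} give $P(\eta+sZ)=P(\eta)+sh$.
Choose $l$ such that $Z$ is defined and satisfies its tame estimates whenever
$\|\eta\|_l$, $|s|$ and $\|h\|_l$ are small. Put $s=\|P(\eta)\|_l^{1/2}$ and
\[
\varrho(\eta)=\eta+sZ\big(\eta,s,-P(\eta)/s\big)\quad\text{if $s>0$,}\qquad
\varrho(\eta)=\eta\quad\text{if $s=0$.}
\]
Since $\|P(\eta)/s\|_l=s$, this is defined for $\eta$ near $0$, and
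$P(\varrho(\eta))=0$. The map $\varrho$ is continuous where $s>0$. It is also
continuous where $s=0$, because
\[
\|\varrho(\eta)-\eta\|_n\leq C_n\big(s+s\|\eta\|_{n+d}+\|P(\eta)\|_{n+d}\big).
\]
Applying $\varrho$ to straight segments gives the local contractions. For small
$\eta$ the map $DP(\eta)$ is onto by Theorem~\ref{reduction}. If
$v\in\ker DP(0)$ is small, then $P(tv)=t^2q(v)$, so
$tv+t^2Z(tv,t^2,-q(v))$ is a smooth path of zeros of $P$ tangent to $v$. A
general $v$ can be rescaled.
\end{proof}

\section{Obstructions of minimal Foliations}

Throughout this section $\F$ is minimal and expanding, and $H$, $\pi$, $V$ and
$Z$ are as above. We first describe the dual of $H$, in the way Haefliger
\cite{Hae} describes leafwise cohomology of top degree.

In a foliation chart with transverse coordinate $z$ write $\omega_0=a\,dz$ and
$\eta=a\beta$. A direct computation gives
\begin{equation}\label{chart}
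DP(0)\eta=a^2\,dz\wedge d\beta,\qquad q(\eta)=a^2\beta\wedge d\beta.
\end{equation}
Hence a generalized function $T$ on $M$ annihilates $DP(0)\E$ if and only if,
in every chart, $a^2T$ is a distribution $\tau(z)$ of the variable $z$ alone.
The expression $\tau(z)\,dz^2$ does not depend on the chart. Equivalently,
$u\partial_z\mapsto\tau(u)$ is a holonomy invariant functional on compactly
supported vector fields on transversals. We call $\tau$ an \emph{invariant
differential}. Taking $T=\lambda\circ\pi$ we get an isomorphism
$\lambda\mapsto\tau_\lambda$ from $H^*$ onto the space of invariant
differentials. By minimality, an invariant differential which vanishes on some
open interval is zero.

\begin{definition}\label{nondiscrete}
A foliation is \emph{non-discrete} if on some transversal there are holonomy
maps $g_n$, defined on a common open interval and bounded there in the
$C^\infty$-topology, and points $x_n$ converging to a point of this interval,
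such that
\[
g_n(x_n)\neq x_n,\qquad g_n(x_n)-x_n\to0,\qquad g_n'(x_n)\to1.
\]
\end{definition}

\begin{example}\label{tangent}
This holds if holonomy maps converge to the identity in the
$C^\infty$-topology near a compact interval on which none of them is the
identity. It also holds if the holonomy group of a leaf contains a non-trivial
germ $g$ tangent to the identity: take $g_n=g$.
\end{example}

\begin{example}\label{dense}
Suppose that the linear holonomy group of a leaf is not cyclic, hence dense in
$\R_{>0}$. By Sternberg's theorem \cite{St} we may assume that one of its
holonomy maps is a linear contraction $f$ of $(-1,1)$. If $g$ is a holonomy
germ fixing $0$, then $f^{-m}gf^m$ converges to $z\mapsto g'(0)z$. So for every
$\mu>0$ the map $z\mapsto\mu z$ is a $C^\infty$-limit of holonomy maps on compact
subsets of $\{|z|<1,|\mu z|<1\}$. Letting $\mu$ tend to $1$ we see that the
foliation is non-discrete.
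\end{example}

\begin{proposition}\label{vanishing}
If $\F$ is non-discrete, then it is unobstructed.
\end{proposition}

We derive this from two lemmas. The first is the magnification procedure of
Shub and Sullivan \cite{SS}. The second finds a local flow in the closure of
the holonomy, an idea which goes back to Nakai \cite{Nak} and Rebelo \cite{Re}.
Fix a closed transversal $\T=\R/\mathbb Z$. It meets every leaf.

\begin{lemma}\label{zoom}
There are constants $\varepsilon>0$, $C$ and $C_n$ with the following property.
For all $x\in\T$ and $0<s\leq1$ there are $y\in\T$ and a holonomy map
$\varphi:(y-\varepsilon,y+\varepsilon)\to\T$ such that $\varphi(y)=x$,
$s/C\leq\varphi'(y)\leq s$ and $|(\log\varphi')^{(n)}|\leq C_n$ for all
$n\geq1$.
\end{lemma}

\begin{lemma}\label{flow}
Let $\F$ be non-discrete and let $\tau$ be an invariant differential. On some
open interval of $\T$ there is a smooth coordinate $w$ in which $\tau$ is a
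constant multiple of $dw^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{zoom}]
Every point of $M$ is at bounded leafwise distance from $\T$. So at each point
of $\T$ there is a holonomy germ into $\T$ with derivative greater than $2$. By
compactness finitely many such maps suffice. Inverting them we find
$\varepsilon$, $C$ and, for each $x\in\T$, a point $x^+$ and a holonomy map
$\psi_x$ on $(x^+-\varepsilon,x^++\varepsilon)$ with $\psi_x(x^+)=x$ and
$1/C\leq\psi_x'\leq1/2$. All derivatives of $\psi_x$ are bounded uniformly in
$x$.

Put $x_0=x$ and $x_{i+1}=x_i^+$. The maps
$\varphi_i=\psi_{x_i}\circ\dots\circ\psi_{x_{m-1}}$ and
$\varphi_m=\operatorname{id}$ are defined on
$(x_m-\varepsilon,x_m+\varepsilon)$. Take the least $m$ with
$\varphi_0'(x_m)\leq s$, and put $y=x_m$ and $\varphi=\varphi_0$. Then
$\varphi'(y)\geq s/C$. We have $\varphi_i'\leq2^{i-m}$ and
\[
\log\varphi_i'=\sum_{l=i}^{m-1}(\log\psi_{x_l}')\circ\varphi_{l+1}.
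\]
Suppose that the derivatives of $\varphi_l$ of orders $1,\dotsc,n$ are
$O(2^{l-m})$ for all $l$. Then the formula bounds the derivatives of
$\log\varphi_i'$ of these orders. Since $\varphi_i^{(n+1)}$ is $\varphi_i'$
times a polynomial in them, it is $O(2^{i-m})$. The lemma follows by induction
on $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flow}]
After conjugating by a fixed holonomy map we may assume that the maps $g_n$ of
Definition~\ref{nondiscrete} act on $\T$. Put $\delta_n=g_n(x_n)-x_n$ and fix a
small $\kappa>0$. Apply Lemma~\ref{zoom} to $x_n$ and $s=|\delta_n|/\kappa$.
This gives $y_n$ and $\varphi_n$ such that $s_n=\varphi_n'(y_n)$ satisfies
$\kappa\leq|\delta_n|/s_n\leq C\kappa$. The coordinates
$w_n=(\varphi_n-x_n)/s_n$ and their inverses are bounded in the
$C^\infty$-topology, and their images contain a fixed interval
$(-\varepsilon',\varepsilon')$. These bounds do not depend on $\kappa$. In the
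coordinate $w_n$ the holonomy map $\varphi_n^{-1}g_n\varphi_n$ reads
\[
w\mapsto\frac{g_n(x_n+s_nw)-x_n}{s_n}
=\frac{\delta_n}{s_n}+g_n'(x_n)w+O(s_n),
\]
where the remainder tends to zero with all derivatives. Pass to a subsequence
along which $y_n$, $w_n$ and $\delta_n/s_n$ converge. We get a coordinate $w$
and a number $c$ with $\kappa\leq|c|\leq C\kappa$ such that $\tau$ annihilates
\[
\frac{u(w+c)-u(w)}{c}\,\partial_w
\]
for all smooth $u$ supported in $(-\varepsilon'/2,\varepsilon'/2)$. Now let
$\kappa\to0$ along a sequence for which these coordinates converge. In the limit
coordinate $\tau$ annihilates $u'(w)\partial_w$ for all such $u$. So it is
constant on $(-\varepsilon'/2,\varepsilon'/2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanishing}]
Suppose $\tau\neq0$ is an invariant differential. By Lemma~\ref{flow} it is
smooth and nowhere zero on some open interval. By minimality the same holds on
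all of $\T$. The identity $\tau(g(z))g'(z)^2=\tau(z)$ then bounds the
derivatives of all holonomy maps $g$ of $\T$, which contradicts expansion. Hence
$H=0$.
\end{proof}

If $H\neq0$, we turn to the quadratic part $\pi q$ of the remaining equations.
Regular zeros of such a quadratic map are used in a similar way in control
theory, cf.\ Agrachev--Sarychev \cite{AS}.

\begin{definition}
A \emph{trivial handle} of $\F$ is a torus with one boundary component, embedded
in a leaf, on which the holonomy is trivial. A space is \emph{locally path
connected at} a point $x$ if, for every neighborhood $\mathcal O$ of $x$, the
path component of $x$ in $\mathcal O$ is a neighborhood of $x$.
\end{definition}

\begin{proposition}\label{handle}
If $\F$ has a trivial handle, then $\Fol(M)$ is locally path connected at $\F$,
and the unobstructed foliations are dense in a neighborhood of $\F$.
\end{proposition}

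A trivial handle $S$ extends to an embedded product $S\times I$ foliated by the
surfaces $S\times\{z\}$. We choose $X$ tangent to the factor $I$ there. Let
$N=\dim H$. By Theorem~\ref{retraction} we may assume $N\geq1$.

\begin{lemma}\label{zero}
There is a finite dimensional subspace $E\subseteq\ker DP(0)$ with the
following property. Every subspace $W\subseteq E$ of codimension $N$ contains a
vector $e$ such that $\pi q(e)=0$ and the derivative of $\pi q|_W:W\to H$ at $e$
is onto.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{zero}]
Choose closed $1$-forms $\alpha_1$, $\alpha_2$ with compact support in the
interior of $S$ and $\int_S\alpha_1\wedge\alpha_2=1$. Write $\omega_0=a\,dz$ on
$S\times I$, and for $u,v\in C_c^\infty(I)$ put
\[
e(u,v)=a\big(u(z)\alpha_1+v(z)\alpha_2\big)\in\E.
\]
By \eqref{chart} this is an infinitesimal deformation, and
\[
q(e(u,v))=a^2(u'v-uv')\,\alpha_1\wedge\alpha_2\wedge dz.
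\]
So $Q(u,v)=\pi q(e(u,v))$ is bilinear, and
$\lambda Q(u,v)=\tau_\lambda(u'v-uv')$ for $\lambda\in H^*$.

Let $\lambda\neq0$. The form $\lambda Q$ does not vanish on the functions
supported in any given open subinterval. Otherwise, taking $v=1$ and $v=z$ near
$\supp u$, we would get $\tau_\lambda(u')=0$ and $\tau_\lambda((zu)'-2u)=0$ for
all such $u$. Then $\tau_\lambda$ would vanish on that subinterval. Disjoint
subintervals are orthogonal for $\lambda Q$, so $\lambda Q$ has infinite rank.
Rank is lower semicontinuous and the projective space of $H^*$ is compact.
Hence there is a finite dimensional $\X\subseteq C_c^\infty(I)$ on which every
$\lambda Q$ with $\lambda\neq0$ has rank at least $3N$.

Put $E=e(\X\times\X)$. Any $W$ as in the statement contains
$e(\X_1\times\X_2)$ for subspaces $\X_i\subseteq\X$ of codimension at most $N$.
On $\X_1\times\X_2$ each $\lambda Q$ has rank at least $N$. So the set of
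$u\in\X_1$ with $\lambda Q(u,\X_2)=0$ has codimension at least $N$. These sets
form an algebraic family with $N-1$ parameters and cannot cover $\X_1$. For $u$
outside their union, $Q(u,\cdot):\X_2\to H$ is onto, and we take $e=e(u,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{handle}]
For small $\eta\in\E$, $t\in\R$ and $e\in E$ put
\begin{gather*}
e_\eta=e-V(\eta)DP(\eta)e,\qquad L_\eta e=DP(\eta)e_\eta,\\
\zeta=Z\big(\eta+te_\eta,t^2,-q(e_\eta)\big),\qquad
c(\eta,t,e)=\eta+te_\eta+t^2\zeta.
\end{gather*}
By Theorem~\ref{reduction}, $L_\eta$ is a linear map from $E$ to $H$. We have
$e_0=e$ and $L_0=0$. Using \eqref{taylor} twice we find
\begin{equation}\label{curve}
P(c(\eta,t,e))=P(\eta)+tL_\eta e+t^2G(\eta,t,e),
\end{equation}
where
\[
G(\eta,t,e)=q(e_\eta)+DP(\eta+te_\eta)\zeta+t^2q(\zeta).
\]
The map $G$ is smooth, and by \eqref{Z} it takes values in $H$. Applying $\pi$
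we see that $G(0,0,e)=\pi q(e)$.

Let $\eta_n\to0$ be a sequence of zeros of $P$. Choose subspaces
$W_n\subseteq\ker L_{\eta_n}$ of codimension $N$ in $E$. After passing to a
subsequence they converge to some $W$, and there are linear maps $A_n:W\to W_n$
converging to the inclusion $A_\infty$ of $W$ in $E$. Put $\eta_\infty=0$. Take
$e\in W$ from Lemma~\ref{zero}. Since $\pi q$ is homogeneous, we may assume that
$e$ is small. Let $W'\subseteq W$ be a subspace on which the derivative of
$\pi q$ at $e$ is an isomorphism onto $H$, and put
\[
G_n(t,y)=G\big(\eta_n,t,A_n(e+y)\big),\qquad y\in W',\quad n\leq\infty.
\]
Then $G_\infty(0,0)=0$ and $D_yG_\infty(0,0)$ is invertible. We apply the finite
dimensional implicit function theorem with the parameters $n$ and $t$. For
$n_0\leq n\leq\infty$ and $0\leq t\leq t_0$ it gives zeros $y_n(t)$ of
$G_n(t,\cdot)$, continuous in $(n,t)$, at which $D_yG_n$ is invertible. By
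\eqref{curve} and the choice of $W_n$,
\begin{equation}\label{exact}
P\big(c(\eta_n,t,A_n(e+y))\big)=t^2G_n(t,y).
\end{equation}
Hence $c_n(t)=c(\eta_n,t,A_n(e+y_n(t)))$ is a path of foliations starting at
$\eta_n$, and $c_n$ converges uniformly to $c_\infty$. We may assume that all
these foliations are expanding and lie in the domain of $V$. Let $t>0$.
Differentiating \eqref{exact} with respect to $y$ shows that the image of
$DP(c_n(t))$ contains $H$. By Theorem~\ref{reduction} this image is all of
$\Omega^3(M)$, so $c_n(t)$ is unobstructed.

Now let $\mathcal O$ be an open neighborhood of $\F$ in $\Fol(M)$. Fix $t>0$ with
$c_\infty([0,t])\subseteq\mathcal O$. For large $n$ we also have
$c_n([0,t])\subseteq\mathcal O$. Moreover Theorem~\ref{retraction}, applied at
$c_\infty(t)$, joins $c_n(t)$ to $c_\infty(t)$ inside $\mathcal O$. Thus $\eta_n$
is joined to $0$ inside $\mathcal O$.

We have shown that every sequence of foliations converging to $\F$ has terms
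which lie in the path component of $\F$ in $\mathcal O$ and are limits of
unobstructed foliations. Both assertions follow.
\end{proof}

\begin{theorem}\label{main}
Let $\F$ be a minimal expanding foliation of $M$.
\begin{enumerate}
\item If $\F$ is non-discrete, then it is unobstructed. Near $\F$ the space
$\Fol(M)$ is a neighborhood retract in the space of plane fields, and it is
locally contractible. Every infinitesimal deformation of $\F$ is tangent to a
smooth path of foliations.
\item If some leaf has genus at least two, possibly infinite, then $\Fol(M)$ is
locally path connected at $\F$, and the unobstructed foliations are open and
dense in a neighborhood of $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from Proposition~\ref{vanishing} and
Theorem~\ref{retraction}. For the second we may therefore assume that $\F$ is
discrete. By Examples \ref{tangent} and \ref{dense} the holonomy group of every
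leaf is then trivial or infinite cyclic. Choose in a leaf a compact surface of
genus two with one boundary component. Its holonomy is given by a homomorphism
from its first homology to $\mathbb Z$, which vanishes on three vectors of a
suitable symplectic basis. Every symplectic basis is represented by a standard
system of simple closed curves. So there are two curves with trivial holonomy
which cross exactly once, and a regular neighborhood of their union is a trivial
handle. Proposition~\ref{handle} applies, and openness follows from
Theorem~\ref{retraction}.
\end{proof}

\section{Applications}

For a minimal foliation the hypotheses of Theorem~\ref{main} can be checked on
a single leaf.

\begin{corollary}
Let $\F$ be minimal, and suppose that the linear holonomy group of some leaf is
not cyclic. Then $\F$ is unobstructed and $\Fol(M)$ is locally contractible
near $\F$.
\end{corollary}

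\begin{proof}
By Example~\ref{dense}, whose notation we use, $\F$ is non-discrete. We check
that it is expanding. Every leaf contains a point $z\in(0,1)$, and the leaf
through $0$ contains a point $p\in(0,1)$. Holonomy maps approximating
multiplication by $p/z$, followed by a fixed holonomy map from $p$ to $0$, take
$z$ arbitrarily close to $0$. Their derivatives at $z$ are bounded below. We can
then apply arbitrarily high powers of $f^{-1}$.
\end{proof}

Let $\Sigma$ be a closed oriented surface of genus at least two, and let
$\mathcal R=\Hom(\pi_1\Sigma,\Diff^\infty_+(S^1))$. The actions near a given
$\rho\in\mathcal R$ can be suspended, continuously in the action, to foliations
of one circle bundle. Taking holonomy is a continuous left inverse of this
construction. So $\mathcal R$ inherits local path connectedness and local
contractibility from the space of foliations. We call $\rho$ minimal, expanding
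or non-discrete if its suspension is. The first assertion below is an analogue
for $\Diff^\infty_+(S^1)$ of Goldman's criterion for smooth points of
representation varieties \cite{Go}.

\begin{corollary}
Let $\rho\in\mathcal R$ be minimal and expanding. If $\rho$ is non-discrete,
then $\mathcal R$ is locally contractible near $\rho$. If $\rho$ is real
analytic, then $\mathcal R$ is locally path connected at $\rho$, except
possibly when $\rho$ is conjugate to an isomorphism onto a uniform lattice in a
finite cover of $\PSL(2,\R)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} only the analytic discrete case remains. Deroin \cite{De}
proved that a finitely generated, expanding group of analytic circle
diffeomorphisms is conjugate to a uniform lattice in a finite cover of
$\operatorname{PGL}(2,\R)$, provided that no sequence of non-trivial elements
converges to the identity on a complex neighborhood of a point. By
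Example~\ref{tangent} this applies to the image of $\rho$. The generic leaf of
the suspension is the cover of $\Sigma$ corresponding to $\ker\rho$. It has one
end, because its deck group has one end. If $\rho$ is not injective, this leaf
is not a plane, so it has positive genus. Its deck group is infinite, hence so
is its genus, and Theorem~\ref{main} applies.
\end{proof}

The excluded actions are the lifts of Fuchsian actions, which are the subject of
the rigidity theory in \cite{Gh}.

\begin{example}
A representation into $\PSL(2,\R)$ with dense image is minimal, expanding and
non-discrete. So its suspension is unobstructed, and $\mathcal R$ is locally
contractible near it.
\end{example}

\begin{example}
Let $\rho$ map $\pi_1\Sigma$, with non-trivial kernel, onto a torsion free
cocompact Fuchsian group. A non-zero invariant holomorphic quadratic
differential on the unit disk is $O((1-|z|)^{-2})$. It therefore has a non-zero
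distributional boundary value, whose real and imaginary parts are invariant
differentials. So $H\neq0$. The suspension has trivial handles, and the proof of
Lemma~\ref{zero} gives infinitesimal deformations $e$ with $\pi q(e)\neq0$. They
are tangent to no smooth path of foliations. Nevertheless $\mathcal R$ is
locally path connected at $\rho$. Thus the second part of Theorem~\ref{main} is
not contained in the first.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, \emph{Abnormal sub-Riemannian
geodesics: Morse index and rigidity}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{13} (1996).

\bibitem{As} M. Asaoka, \emph{Deformation of locally free actions and the
leafwise cohomology}, arXiv:1012.2946.

\bibitem{Bo} J. Bowden, \emph{Contact structures, deformations and taut
foliations}, Geom. Topol. \textbf{20} (2016).

\bibitem{De} B. Deroin, \emph{Locally discrete expanding groups of analytic
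diffeomorphisms of the circle}, J. Topol. \textbf{13} (2020), arXiv:1811.10298.

\bibitem{Ey} H. Eynard-Bontemps, \emph{On the connectedness of the space of
codimension one foliations on a closed $3$-manifold}, Invent. Math.
\textbf{204} (2016).

\bibitem{Gh} \'E. Ghys, \emph{Rigidit\'e diff\'erentiable des groupes
fuchsiens}, Publ. Math. IH\'ES \textbf{78} (1993).

\bibitem{GS} \'E. Ghys and V. Sergiescu, \emph{Stabilit\'e et conjugaison
diff\'erentiable pour certains feuilletages}, Topology \textbf{19} (1980).

\bibitem{Go} W. Goldman, \emph{The symplectic nature of fundamental groups of
surfaces}, Adv. Math. \textbf{54} (1984).

\bibitem{Hae} A. Haefliger, \emph{Some remarks on foliations with minimal
leaves}, J. Differential Geom. \textbf{15} (1980).

\bibitem{HT} S. Haller and J. Teichmann, \emph{Smooth perfectness through
decomposition of diffeomorphisms into fiber preserving ones}, Ann. Global Anal.
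Geom. \textbf{23} (2003).

\bibitem{Ham} R. Hamilton, \emph{The inverse function theorem of Nash and
Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982).

\bibitem{Hei} J. Heitsch, \emph{A cohomology for foliated manifolds}, Comment.
Math. Helv. \textbf{50} (1975).

\bibitem{La} A. Larcanch\'e, \emph{Topologie locale des espaces de feuilletages
en surfaces des vari\'et\'es ferm\'ees de dimension $3$}, Comment. Math. Helv.
\textbf{82} (2007).

\bibitem{Nak} I. Nakai, \emph{Separatrices for non solvable dynamics on
$\mathbb C,0$}, Ann. Inst. Fourier \textbf{44} (1994).

\bibitem{Nav} A. Navas, \emph{Group actions on $1$-manifolds: a list of very
concrete open questions}, Proc. ICM, Rio de Janeiro, 2018.

\bibitem{Re} J. Rebelo, \emph{Ergodicity and rigidity for certain subgroups of
$\Diff^\omega(S^1)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999).

\bibitem{Ru} D. Ruelle, \emph{The thermodynamic formalism for expanding maps},
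Comm. Math. Phys. \textbf{125} (1989).

\bibitem{SS} M. Shub and D. Sullivan, \emph{Expanding endomorphisms of the
circle revisited}, Ergodic Theory Dynam. Systems \textbf{5} (1985).

\bibitem{St} S. Sternberg, \emph{Local $C^n$ transformations of the real line},
Duke Math. J. \textbf{24} (1957).

\bibitem{Vo} T. Vogel, \emph{On the uniqueness of the contact structure
approximating a foliation}, Geom. Topol. \textbf{20} (2016).

\end{thebibliography}

\end{document}
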